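\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Ri}{\mathbb{R}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\hspace{5pt}}

\begin{document}

\begin{center}
{\Large\bf Dirichlet-to-Neumann operators determine \\[1mm]
manifolds with Lipschitz or fractal boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
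\end{center}

\vspace{5mm}

\begin{abstract}
Let $\Omega$ be a relatively compact non-tangentially accessible domain in a
smooth Riemannian manifold of dimension $d \geq 3$.
Its boundary is unknown and may be Lipschitz or fractal.
We show that the quadratic form of the Dirichlet-to-Neumann operator on any open
piece of the boundary determines, up to a smooth diffeomorphism, the local shape of
that piece and the Taylor series of the metric along it.
If the metric is real analytic, then one piece determines $\Omega$ up to isometry.
With the aid of a recent interior continuation theorem we also obtain
uniqueness in the anisotropic Calder\'on problem with full data
for all smooth metrics on these domains.

For Lipschitz domains in $\Ri^d$ we deduce that every order isomorphism which
intertwines two Dirichlet-to-Neumann semigroups comes from a
change of variables in the interior.
\end{abstract}

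\section{Introduction} \label{S1}

Form methods give a meaning to the Dirichlet-to-Neumann operator on
very rough domains \cite{AE}, and much is known about its semigroup.
Ter Elst and Wong \cite{EW} proved that on a Lipschitz domain it maps $L_2$
into the H\"older continuous functions.
On $C^{1+\kappa}$-domains its kernel has Poisson bounds \cite{EO} and
H\"older Poisson bounds \cite{EW}.
With harmonic measure in place of surface measure there are
two-sided bounds even on fractal boundaries \cite{KM}, \cite{CC}.
These results lead from the domain and the coefficients to the operator
on the boundary.
We consider the converse: does that operator determine the domain and the coefficients?

This is the anisotropic version of Calder\'on's problem \cite{Cal}.
In dimension $d \geq 3$ it was solved for real analytic manifolds with
real analytic boundary in \cite{LeU}, \cite{LaU} and \cite{LTU}.
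A recent preprint \cite{OAI1} solves it for smooth metrics on manifolds
with smooth boundary.
All these proofs start with the boundary determination theorem of Lee and Uhlmann
\cite{LeU}.
On a $C^\infty$-boundary the Dirichlet-to-Neumann operator is pseudodifferential,
and its symbol gives the Taylor series of the metric in boundary normal coordinates.
The method of \cite{KY} also relies on smoothness of the boundary.
On Lipschitz boundaries there are results for scalar conductivities
and for matrices with one unknown scalar parameter \cite{Ale}, \cite{Bro}, \cite{AG}.
There the domain is given and no change of variables has to be found.
For a general metric on a rough domain one has to construct a smooth change of variables,
without a symbol and without normal coordinates.
On a fractal there is not even a tangent plane.
We show that boundary determination holds nevertheless.

Throughout $d \geq 3$.
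Let $(X,g)$ be a smooth Riemannian manifold of dimension $d$ without boundary.
Let $\Omega \subset X$ be a relatively compact non-tangentially accessible (NTA) domain
with boundary $\Gamma$, see Definition~\ref{dnta}.
Lipschitz domains are NTA, and so are many domains of snowflake type, whose boundaries
have dimension larger than $d-1$.
For all $\varphi \in C(\Gamma)$ let $P\varphi \in C(\overline\Omega)$ be the harmonic
extension and set
\[
\ce(\varphi) = \int_\Omega |\nabla P \varphi|_g^2 \, dV_g \in [0,\infty] .
\]
This is the quadratic form of the Dirichlet-to-Neumann operator.
It does not refer to a measure on $\Gamma$.
Let $(X',g',\Omega')$ be a second triple of the same dimension, all of whose objects carry a prime.
Let $\Sigma \subset \Gamma$ and $\Sigma' \subset \Gamma'$ be non-empty and relatively open.
We say that a homeomorphism $f \colon \Sigma \to \Sigma'$ {\bf preserves the energy} if
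\[
\ce(\varphi \circ f) = \ce'(\varphi)
\]
for all $\varphi \in C_c(\Sigma')$, where both functions are extended by zero.
No regularity of $f$ is assumed.

Our central result is the next theorem.

\begin{thm} \label{tboundary}
Suppose that $f \colon \Sigma \to \Sigma'$ preserves the energy and let $\xi_0 \in \Sigma$.
Then there exists a $C^\infty$-diffeomorphism $\Phi$ from a neighbourhood $U$ of
$\xi_0$ in $X$ onto an open set $U' \subset X'$ such that
$\Phi(\Omega \cap U) = \Omega' \cap U'$, $\Phi = f$ on $\Gamma \cap U$ and
$\Phi^* g' - g$ vanishes to infinite order on $\Gamma \cap U$.
\end{thm}

The proof is by blow-up.
We carry harmonic coordinates from $\Omega'$ to $\Omega$ through their boundary values.
This gives a Lipschitz map $F$.
The main step is a Liouville theorem: every blow-up limit of $F$ at the boundary
is a rigid motion.
It rests on the fact that the trace of $A A^T - |\det A| \, I$ controls
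the whole matrix if $A$ is a contraction and $d \geq 3$.
A second blow-up then shows that $F^* g' - g$ decays faster than any power of the
distance to the boundary.
Several ingredients have a history.
Singular solutions of high order were used for boundary determination by
Alessandrini \cite{Ale}.
Harmonic coordinates fix the change of variables also in \cite{LLS}, \cite{Lin} and \cite{OAI1}.
Looking for affine limits where a derivative is almost maximal is a device from
the theory of Lipschitz maps, see \cite{BJLPS}.

Theorem~\ref{tboundary} leads to two uniqueness theorems.
The first is for smooth metrics.

\begin{thm} \label{tsmooth}
Suppose that $f \colon \Gamma \to \Gamma'$ preserves the energy.
Then there exists a $C^\infty$-diffeomorphism $J$ between neighbourhoods of
$\overline \Omega$ and $\overline{\Omega'}$ such that $J(\Omega) = \Omega'$,
$J = f$ on $\Gamma$ and $J^* g' = g$ on $\Omega$.
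\end{thm}

For analytic metrics one piece of the boundary suffices.

\begin{thm} \label{tanalytic}
Suppose that $g$ and $g'$ are real analytic near $\overline \Omega$ and
$\overline{\Omega'}$, and that $f \colon \Sigma \to \Sigma'$ preserves the energy.
Then there exists an isometry from $(\Omega,g)$ onto $(\Omega',g')$ which extends to a
homeomorphism of the closures and equals $f$ on $\Sigma$.
\end{thm}

In particular, for the Laplacian on two bounded NTA domains in $\Ri^d$, the map $f$ is the
restriction of a rigid motion which maps $\Omega$ onto $\Omega'$.
For smooth Euclidean domains the recovery of the shape was studied in \cite{Lio} and \cite{KLO}.
All three theorems are false if $d = 2$, since the Riemann map from the von Koch
snowflake onto the disc preserves the energy.
Some regularity of the coefficients is needed too:
uniqueness fails for bounded measurable conductivities on a ball \cite{OAI2}.

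Next let $\Omega \subset \Ri^d$.
By a {\bf conductivity} we mean a smooth function $C$ on a neighbourhood of
$\overline \Omega$ with values in the real symmetric positive definite matrices.
Then $\int_\Omega C \nabla u \cdot \nabla u$ is the Dirichlet integral for
$g = (\det C)^{1/(d-2)} C^{-1}$.
So the theorems apply to the operator $- \divv C \nabla$.
On a smooth domain $C$ can be determined only up to diffeomorphisms which fix the boundary.
For the Taylor series of $C$, roughness removes this ambiguity.

\begin{cor} \label{cgauge}
Let $C$ and $C'$ be conductivities on a bounded NTA domain $\Omega \subset \Ri^d$ whose
forms $\ce$ and $\ce'$ agree on $C_c(\Sigma)$.
Suppose that no non-empty open subset of $\Sigma$ is contained in a $C^\infty$-hypersurface.
Then $C - C'$ vanishes to infinite order on $\Sigma$.
Hence $C = C'$ on $\Omega$ if both are real analytic.
\end{cor}

Arendt \cite{Are} proved that an order isomorphism which intertwines two heat semigroups
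forces the domains to be congruent; see \cite{ABE} for manifolds.
Our final theorem is the counterpart for diffusion on the boundary.

\begin{thm} \label{tsemigroup}
Let $C$ and $C'$ be conductivities on bounded Lipschitz domains
$\Omega,\Omega' \subset \Ri^d$.
Let $T$ and $T'$ be the Dirichlet-to-Neumann semigroups on $L_2(\Gamma)$ and $L_2(\Gamma')$.
Let $V \colon L_2(\Gamma) \to L_2(\Gamma')$ be a linear order isomorphism with
$V \, T_t = T'_t \, V$ for all $t > 0$.
Then there are $c,\kappa > 0$ and a $C^\infty$-diffeomorphism
$J \colon \overline \Omega \to \overline{\Omega'}$ such that
$V \varphi = c \, \varphi \circ J^{-1}$ for all $\varphi \in C(\Gamma)$ and
\[
C' \circ J = \kappa \, |\det DJ|^{-1} \, (DJ) \, C \, (DJ)^T .
\]
\end{thm}

Theorems~\ref{tsmooth} and \ref{tsemigroup} use one result of the preprint \cite{OAI1},
which we quote as Theorem~\ref{textension}.
Theorems~\ref{tboundary} and \ref{tanalytic} and Corollary~\ref{cgauge} do not depend on it.
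For non-analytic metrics and partial data we prove boundary determination only.

The paper is arranged in the following way.
Section~\ref{S2} collects the facts about NTA domains that we need.
In Section~\ref{S3} we construct the map $F$.
Section~\ref{S4} treats the linearised problem and Section~\ref{S5} contains the
Liouville theorem.
Theorem~\ref{tboundary} is proved in Section~\ref{S6} and the global theorems in
Section~\ref{S7}.
Two lemmas of Runge type are proved in the appendix.

\section{Preliminaries} \label{S2}

All functions are real valued.
Only neighbourhoods of $\overline \Omega$ and $\overline{\Omega'}$ matter, so we may assume
that $X$ and $X'$ are compact and connected.
We write $\delta(x) = \dist(x,\Gamma)$ and, in $\Ri^d$, $B_r = B(0,r)$.
For matrices $A : B = \tr(A^T B)$, $|A|^2 = A : A$, and $\|A\|$ is the operator norm.
In estimates $c$ and $C$ denote positive constants which may change from line to line.

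\begin{definition} \label{dnta}
An open set $\Omega$ with boundary $\Gamma \neq \emptyset$ is an {\bf NTA domain} with
constants $L \geq 1$ and $r_0 \in (0,\infty]$ if the following two conditions are valid.
\begin{itemize}
\item[(I)]
Any $x,z \in \Omega$ are joined by a curve in $\Omega$ of length at most $L \dist(x,z)$
such that for each point $w$ on the curve the shorter of the two arcs from $w$ to the
end points has length at most $L \, \delta(w)$.
\item[(II)]
For all $\xi \in \Gamma$ and $r \in (0,r_0)$ both $B(\xi,r) \cap \Omega$ and
$B(\xi,r) \setminus \overline \Omega$ contain an open ball of radius $r/L$.
\end{itemize}
\end{definition}

This is a well-known equivalent form of the definition of Jerison and Kenig \cite{JK}.
By (II) the set $\Gamma$ has measure zero, $\Omega$ is regular for the Dirichlet problem,
and harmonic functions with Lipschitz boundary values satisfy scale invariant local H\"older
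estimates up to the boundary, see \cite{GT} Section~8.10.
An element of $C(\overline \Omega) \cap W^{1,2}(\Omega)$ which vanishes on $\Gamma$ belongs
to $W^{1,2}_0(\Omega)$.
If $w \in C(\overline \Omega) \cap W^{1,2}(\Omega)$, then
$\ce(w|_\Gamma) \leq \int_\Omega |\nabla w|_g^2 \, dV_g$ and
\begin{equation}
\int_\Omega \langle \nabla P \varphi, \nabla w \rangle_g \, dV_g = \ce(\varphi, w|_\Gamma)
\label{eform}
\end{equation}
for all $\varphi \in C(\Gamma)$ with $\ce(\varphi) < \infty$.
On the right is the bilinear form obtained by polarisation.
A map which preserves the energy also preserves this bilinear form.

If $D \subset X$ is open and connected with $\overline D \neq X$, and $\psi \in C_c^\infty(D)$,
then $G_D \psi \in W^{1,2}_0(D)$ denotes the solution of $-\Delta_g u = \psi$.
The next two lemmas are proved in Appendix~\ref{SA}.

\begin{lemma} \label{lrunge}
Let $O$ be a non-empty open set with $\overline O \subset D$.
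Then the functions $G_D \psi$ with $\psi \in C_c^\infty(O)$ separate the points of $D$.
At each $x \in D \setminus \overline O$ their $2$-jets fill the space of all $2$-jets $u$
with $\Delta_g u(x) = 0$.
\end{lemma}

\begin{lemma} \label{lcoord}
The functions $P\varphi$ with $\varphi \in C_c(\Sigma)$ and $\ce(\varphi) < \infty$
separate the points of $\Omega$.
For all $x \in \Omega \cup \Sigma$ there are $d$ of them which extend to
harmonic coordinates on a neighbourhood of $x$ in $X$.
\end{lemma}

\section{Transplanted harmonic coordinates} \label{S3}

Suppose that $f \colon \Sigma \to \Sigma'$ preserves the energy and fix $\xi_0 \in \Sigma$.
We first recover distances up to a constant.

\begin{lemma} \label{lbilip}
The map $f$ is bi-Lipschitz near $\xi_0$.
\end{lemma}
\begin{proof}
After shrinking $\Sigma$ and $\Sigma'$ their complements in $\Gamma$ and $\Gamma'$ have
interior points.
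The Dirichlet integral on $W^{1,2}(\Omega)$ is a regular Dirichlet form on $\overline \Omega$
whose heat kernel $p_t$ has Gaussian upper bounds and near diagonal lower bounds,
see \cite{GS} Theorem~3.10 and \cite{Mur} Theorem~2.8.
By (II) and a projection every ball in $\Gamma$ has positive $(d-1)$-dimensional
Hausdorff measure, and hence positive capacity.
So the part of the form on $\Omega \cup \Sigma$ is transient.
Near $(\xi_0,\xi_0)$ its Green function $H$ differs from
$\int_0^\infty e^{-t} p_t \, dt$ by a bounded function.
Therefore
\[
H(x,z) \asymp \dist(x,z)^{2-d}
\]
for all $x,z$ near $\xi_0$.
The corresponding capacity of a compact $K \subset \Sigma$ is
\[
\capp K = \inf \{ \ce(\varphi) : \varphi \in C_c(\Sigma) \mbox{ and } \varphi \geq 1 \mbox{ on } K \} .
\]
Indeed, one inequality is the Dirichlet principle, and for the other one uses
$(1-\varepsilon)^{-1} (P\varphi - \varepsilon)^+ \in C_c(\Omega \cup \Sigma)$.
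So $f$ preserves capacities.

Let $\xi_1 \neq \xi_2$ be points of $\Sigma$ near $\xi_0$ and let $K_j$ be a small compact
neighbourhood of $\xi_j$ in $\Sigma$.
Then $\capp K_j > 0$, and $\capp K_j \to 0$ as $K_j$ shrinks to $\xi_j$.
Let $\mu_j$ be the equilibrium measure of $K_j$ and let $\nu_1 + \nu_2$ be that of
$K_1 \cup K_2$, where $\supp \nu_j \subset K_j$ (see \cite{FOT} Section~2.2).
An equilibrium potential equals $1$ quasi-everywhere on its set, so
\[
\capp K_1 = \int H(\nu_1 + \nu_2) \, d\mu_1 = \nu_1(K_1) + \int H\mu_1 \, d\nu_2 ,
\]
and similarly with the indices interchanged.
The last integral is comparable with $\dist(\xi_1,\xi_2)^{2-d} \, \nu_2(K_2) \capp K_1$.
Hence $\frac12 \capp K_j \leq \nu_j(K_j) \leq \capp K_j$ if the sets are small enough.
Adding the two identities gives
\[
\frac{\capp K_1 + \capp K_2 - \capp(K_1 \cup K_2)}{\capp K_1 \, \capp K_2}
\asymp \dist(\xi_1,\xi_2)^{2-d} ,
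\]
with constants independent of $\xi_1$ and $\xi_2$.
The same applies to the sets $f(K_j)$, for which the left hand side has the same value.
\end{proof}

By Lemma~\ref{lcoord} there are $\varphi^1,\ldots,\varphi^d \in C_c(\Sigma')$ with finite
energy and constants $b^i$ such that the $y^i = b^i + P' \varphi^i$ extend to harmonic
coordinates centred at $f(\xi_0)$.
Choose also harmonic coordinates $x$ centred at $\xi_0$.
We arrange that $g(0) = g'(0) = I$.
From now on distances near these points are Euclidean distances in the coordinates.
Define $F \colon \overline \Omega \to \Ri^d$ by
\[
F^i = b^i + P(\varphi^i \circ f) .
\]
Then $F$ is continuous, it is harmonic on $\Omega$ and $F = f$ on $\Gamma$ near $0$.
It follows from (\ref{eform}) that
\begin{equation}
\int_\Omega \langle \nabla F^i, \nabla \psi \rangle_g \, dV_g
= \int_{\Omega'} \langle \nabla y^i, \nabla \psi' \rangle_{g'} \, dV_{g'}
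\label{eflux}
\end{equation}
whenever $\psi \in C(\overline \Omega) \cap W^{1,2}(\Omega)$ and
$\psi' \in C(\overline{\Omega'}) \cap W^{1,2}(\Omega')$ satisfy
$\psi'|_{\Gamma'} \in C_c(\Sigma')$ and $\psi|_\Gamma = \psi' \circ f$.
We need one more consequence of the hypothesis on $f$.
It is local and scale invariant.

\begin{lemma} \label{lbilinear}
Let $h$ and $u$ be smooth functions of $x$ and of $y$ with support in a
small neighbourhood of $0$. Then
\begin{equation}
\Big| \int_\Omega h \, \Delta_g(u \circ F) \, dV_g \Big|
\leq 2 \, \|\Delta_g h\|_{L_1(\Omega)} \, \|u\|_\infty
   + \|\Delta_{g'} u\|_{L_1(\Omega')} \, \|h\|_\infty .
\label{ebilinear}
\end{equation}
\end{lemma}
\begin{proof}
Since $F$ is harmonic,
\begin{equation}
\Delta_g(u \circ F) = \sum_{i,j} (\partial_i \partial_j u)(F) \, \langle \nabla F^i, \nabla F^j \rangle_g .
\label{echain}
\end{equation}
Set $h' = P'(h \circ f^{-1})$ and $v = P(u \circ f)$.
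Apply (\ref{eflux}) with $\psi = h \, (\partial_i u)(F)$ and $\psi' = h' \, \partial_i u$
and sum over $i$.
Omitting the metrics from the notation, we obtain
\[
\int_\Omega \langle \nabla (u \circ F), \nabla h \rangle + \int_\Omega h \, \Delta(u \circ F)
= \int_{\Omega'} \langle \nabla u, \nabla h' \rangle + \int_{\Omega'} h' \, \Delta u .
\]
By (\ref{eform}) the first term on the right equals
$\ce'(u, h \circ f^{-1}) = \ce(u \circ f, h) = \int_\Omega \langle \nabla v, \nabla h \rangle$.
Moreover, $v - u \circ F$ vanishes on $\Gamma$ near $\supp h$.
Therefore
\[
\int_\Omega h \, \Delta(u \circ F)
= \int_\Omega (u \circ F - v) \, \Delta h + \int_{\Omega'} h' \, \Delta u .
\]
Now use the maximum principle for $v$ and $h'$.
\end{proof}

Lipschitz boundary values alone do not give a bounded gradient.
Here the flux is controlled as well.

\begin{prop} \label{plip}
The map $F$ is Lipschitz continuous on $\overline \Omega$ near $0$.
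\end{prop}
\begin{proof}
Let $v$ be a component of $F$.
For all $\xi \in \Gamma$ near $0$ and small $r > 0$ set
$\omega(\xi,r) = \sup_{\Omega \cap B(\xi,r)} |v - v(\xi)|$.
We claim that there is a $C > 0$ such that always
\begin{equation}
\omega(\xi,\tfrac{r}{2}) \leq \tfrac14 \, \omega(\xi,r) + C \, r .
\label{eosc}
\end{equation}
Iteration then gives $\omega(\xi,r) \leq C r$, and the proposition follows from the
interior gradient estimate and~(I).

Suppose that (\ref{eosc}) fails with $C = n$ at $(\xi_n,r_n)$ for all $n$.
Then $r_n \to 0$ and $\varepsilon_n = r_n / \omega(\xi_n,r_n) \to 0$.
Let $\Omega_n = r_n^{-1}(\Omega - \xi_n)$, $g_n = g(\xi_n + r_n \, \cdot)$ and
\[
v_n(x) = \frac{v(\xi_n + r_n x) - v(\xi_n)}{\omega(\xi_n,r_n)}
\]
for all $x \in \overline{\Omega_n} \cap B_1$.
By Lemma~\ref{lbilip} the restriction of $v_n$ to $\partial \Omega_n$ has Lipschitz constant
at most $C \varepsilon_n$.
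Define $v_n$ on $B_1 \setminus \Omega_n$ as an extension of this restriction with the same
constant.
Then $v_n \in W^{1,2}_{\rm loc}(B_1)$.
By the boundary H\"older estimate a subsequence converges locally uniformly
to a function $v_\infty$, and $\sup_{B_{1/2}} |v_\infty| \geq \frac14$.

Let $\psi \in C_c^\infty(B_1)$.
The function $\psi(r_n^{-1}(f^{-1}(\cdot) - \xi_n))$ on $\Gamma'$ has an extension with
Lipschitz constant $C/r_n$ and support in a ball of radius $C r_n$.
So (\ref{eflux}) gives
$|\int_{\Omega_n} \langle \nabla v_n, \nabla \psi \rangle_{g_n} \, dV_{g_n}| \leq C \varepsilon_n$.
The integral over $B_1 \setminus \Omega_n$ has the same bound.
Hence $\int v_n \, \Delta_{g_n} \psi \, dV_{g_n} \to 0$, and $v_\infty$ is harmonic on $B_1$ for
a constant metric.
By (II) it vanishes on a ball.
So $v_\infty = 0$, which is a contradiction.
\end{proof}

\section{The linearised problem} \label{S4}

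Let $E(z) = |z|^{2-d}$.
Both blow-up arguments below produce a measure to which the next proposition applies.

\begin{prop} \label{plinear}
Let $\mu$ be a Radon measure on $\Ri^d$ with values in the symmetric matrices.
Suppose that $|\mu|(B_R)$ grows at most polynomially, that $\mu$ vanishes on an
open ball $B_*$ and that there is a $k_0$ such that
\begin{equation}
\int (\partial^\alpha E)(y-p) \, (D^2 \partial^\beta E)(y-p) : d\mu(y) = 0
\label{elinear}
\end{equation}
for all $p \in B_*$ and $|\alpha|,|\beta| \geq k_0$.
Write $z = y - p$.
Then one has the following.
\begin{itemize}
\item[\rm (a)]
For all large even $m$ and all $p \in B_*$ the vector field $Y_m = |z|^{-m} z$ satisfies
\[
\int DY_m : d\mu = \Big( 1 - \frac{m}{d} \Big) \int |z|^{-m} \, d(\tr \mu) .
\]
\item[\rm (b)]
If $\divv \mu = 0$, then $\mu = 0$.
\end{itemize}
\end{prop}
\begin{proof}
If $v$ and $w$ are harmonic, then
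$\Delta^k(v w) = 2^k \sum (\partial_{i_1} \ldots \partial_{i_k} v) (\partial_{i_1} \ldots \partial_{i_k} w)$.
So (\ref{elinear}) implies that
\begin{equation}
\int \Delta^k ( E \, D^2 \partial^\gamma E )(z) : d\mu(y) = 0
\label{epowers}
\end{equation}
for all large $k$ and all multi-indices $\gamma$.

`(a)'.
One has $E \, D^2 E = (d-2) \, |z|^{-2d} \, Z$, where $Z = d \, z \otimes z - |z|^2 I$.
The entries of $Z$ are harmonic, so $\Delta(|z|^{-a} Z) = a (a-d-2) \, |z|^{-a-2} Z$.
Since $2d > d+2$, it follows from (\ref{epowers}) that $\int |z|^{-m-2} Z : d\mu = 0$ for all
large even $m$.
Finally $DY_m = (1 - \frac{m}{d}) \, |z|^{-m} I - \frac{m}{d} \, |z|^{-m-2} Z$.

`(b)'.
We begin with a remark on a scalar measure $\nu$ of polynomial growth which vanishes on $B_*$.
Suppose that $\int |z|^{-2j} \, d\nu = 0$ for all $j \geq j_0$ and $p \in B_*$.
By the Weierstra\ss\ theorem the image of the finite measure $|z|^{-2j_0} \nu$
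under $|z|^{-2}$ is zero.
Hence $\int e^{-|y-p|^2} d\nu(y) = 0$ for all $p \in B_*$ and, by analyticity, for all
$p \in \Ri^d$.
The Fourier transform gives $\nu = 0$.

This remark and Statement~(a) give $\tr \mu = 0$.
For homogeneous smooth matrix fields on $\Ri^d \setminus \{ 0 \}$ write $A \equiv B$ if
$A - B = DY + (DY)^T + w \, I$ with $Y$ and $w$ homogeneous and smooth.
Since $\divv \mu = 0$ and $\tr \mu = 0$, it then follows that
$\int \Delta^k(A - B)(z) : d\mu = 0$ for all large $k$.

Let $e$ be a unit vector.
Write $\ell = e \cdot z$, $t = \frac12 |z|^2$ and $e \odot z = \frac12 (e \otimes z + z \otimes e)$.
Up to a constant factor $E = t^{-\tau}$ with $\tau = \frac{d-2}{2}$.
With primes for derivatives in $t$ one has
\[
D^2 \partial_e^2 E
= (E'''' \ell^2 + E''') \, z \otimes z + 4 E''' \ell \, e \odot z + 2 E'' \, e \otimes e
   + (E''' \ell^2 + E'') \, I .
\]
If $\phi$ is a power of $t$, then the vector fields $\phi \, z$, $\phi \, \ell \, e$ and
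$\phi' \ell^2 z$ show that
\[
\phi' \, z \otimes z \equiv 0 , \qquad
\phi' \ell \, e \odot z \equiv - \phi \, e \otimes e , \qquad
\phi'' \ell^2 \, z \otimes z \equiv 2 \phi \, e \otimes e .
\]
Therefore
\begin{align*}
E \, D^2 \partial_e^2 E
& \equiv 2 \tau (\tau+1) \Big( \frac{(\tau+2)(\tau+3)}{d(d+1)} - \frac{2(\tau+2)}{d} + 1 \Big) \,
   t^{-d} \, e \otimes e \\
& = \frac{2 \tau^2 (\tau+1)^2}{d(d+1)} \, t^{-d} \, e \otimes e .
\end{align*}
The constant is non-zero and $\Delta^k |z|^{-2d}$ is a non-zero multiple of $|z|^{-2d-2k}$.
So by (\ref{epowers}) the remark applies to $\nu = (e \otimes e) : \mu$.
Since $e$ is arbitrary, $\mu = 0$.
\end{proof}

We shall verify (\ref{elinear}) by inserting truncated singular solutions in (\ref{ebilinear}).
Fix a smooth decreasing $\chi \colon [0,\infty) \to [0,1]$ with $\chi = 1$ on $[0,\frac12]$ and
$\chi = 0$ on $[1,\infty)$.
Given $p \in B_*$, the {\bf truncation} of a function $w$ at radius $R$ is its product
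$w_R$ with $\chi(|\cdot - p|/R)$ and with a fixed smooth function which vanishes near $p$ and
equals $1$ outside $B_*$.
If $w$ is harmonic away from $p$ and
\begin{equation}
|\nabla^j w(y)| \leq C \, |y-p|^{2-d-k-j} \qquad (j \in \{ 0,1,2 \}) ,
\label{edecay}
\end{equation}
then for large $R$ the functions $w_R$ are uniformly bounded and
\begin{equation}
\|\Delta w_R\|_{L_1(\Ri^d \setminus B_*)} + \|\Delta w_R\|_{L_\infty(\Ri^d \setminus B_*)}
\leq C \, R^{-k} .
\label{etrunc}
\end{equation}
The same is true with $\Delta$ replaced by $\sum g^{ij} \partial_i \partial_j$,
uniformly for bounded coefficients.

\section{Rigidity of blow-up limits} \label{S5}

In this section we classify the limits of $F$ at small scales.

\begin{definition}
A {\bf model} with constant $L$ is a triple $(\Omega,\Omega',F)$ with the following properties.
The sets $\Omega,\Omega' \subset \Ri^d$ are NTA domains with constants $L$ and $r_0 = \infty$.
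The map $F \colon \overline \Omega \to \Ri^d$ is $L$-Lipschitz, it is harmonic on $\Omega$
and its restriction to $\Gamma$ is an $L$-bi-Lipschitz map onto $\Gamma'$.
For the Euclidean metrics (\ref{eflux}) is valid for all compactly supported Lipschitz
functions with $\psi = \psi' \circ F$ on $\Gamma$, and (\ref{ebilinear}) is valid for all
$h,u \in C_c^\infty(\Ri^d)$.
The model is {\bf rigid} if $F$ is the restriction of an isometry of $\Ri^d$ and
$F(\Omega) = \Omega'$.
\end{definition}

The {\bf rescaling} at $(\xi,r) \in \Gamma \times (0,\infty)$ is the triple
\[
\Big( r^{-1}(\Omega - \xi), \; r^{-1}(\Omega' - F(\xi)), \; r^{-1} (F(\xi + r \, \cdot) - F(\xi)) \Big) .
\]
A rescaling of a model is a model with the same constant.
We say that a sequence of triples converges if the signed distance functions of both
domains, and uniformly Lipschitz extensions of the maps, converge locally uniformly.
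By a {\bf blow-up} of the data of Section~\ref{S3} we mean a sequence of rescalings, in
coordinates, at $(\xi_n,r_n)$, where $r_n \to 0$ and $\xi_n$ converges to a point
$\xi \in \Gamma$ near~$0$.
We then always make linear changes of coordinates such that $g(\xi) = g'(f(\xi)) = I$.
The rescaled metrics $g_n$ and $g_n'$ converge to $I$ locally smoothly.

\begin{lemma} \label{lcompact}
Every sequence of models with constant $L$, with $0 \in \Gamma_n$ and $F_n(0) = 0$, has a
subsequence which converges to a model with constant $L$.
Every blow-up has a subsequence which converges to a model.
\end{lemma}
\begin{proof}
Apply the Arzel\`a--Ascoli theorem, together with Lemma~\ref{lbilip} and
Proposition~\ref{plip} in the second case.
By (II) the limit of the signed distance functions is the signed distance function of an
open set $\Omega$, and similarly for $\Omega'$.
Conditions (I) and (II) and the mapping properties of $F$ pass to the limit.
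The boundaries are null sets and $F_n \to F$ in $C^\infty_{\rm loc}(\Omega)$.
So $\one_{\Omega_n}$, $\one_{\Omega_n'}$ and $\one_{\Omega_n} DF_n$ converge boundedly
almost everywhere.
With (\ref{echain}) this gives (\ref{ebilinear}).
The left hand side of (\ref{eflux}) depends only on $\psi|_\Gamma$.
So we may take $\psi = \zeta \, (\psi' \circ F)$, where $\zeta \in C_c^\infty(\Ri^d)$ equals $1$
on a large ball.
The pair $\zeta \, (\psi' \circ F_n)$, $\psi'$ is admissible for the $n$-th triple, and the
gradients of the first functions converge weakly$^*$ to $\nabla \psi$.
This gives (\ref{eflux}).
\end{proof}

The aim of this section is the following Liouville theorem.

\begin{thm} \label{trigid}
Every model is rigid.
\end{thm}

We prepare the proof with two lemmas.

\begin{lemma} \label{laffine}
A model for which $F$ is affine is rigid.
\end{lemma}
\begin{proof}
We may assume that $F(x) = A x$.
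Suppose that $A^T e = 0$ for a unit vector $e$.
Then $\Gamma' \subset e^\perp$, so $\Omega'$ is a half space by (II).
But (\ref{eflux}) gives $\int_{\Omega'} \partial_e \psi' = 0$ for all
$\psi' \in C_c^\infty(\Ri^d)$, which is false.
So $A$ is invertible.
Set $\sigma = |\det A|^{-1} A A^T$.
If $\sigma e = \lambda e$, then (\ref{eflux}) with $\psi = \psi' \circ A$ states that
\[
\partial_e ( \lambda \, \one_{A\Omega} - \one_{\Omega'} ) = 0 .
\]
Both $A \Omega$ and $\Omega'$ are components of $\Ri^d \setminus \Gamma'$.
If they are disjoint, then $\one_{\Omega'}$ is the negative part of the function in brackets.
Then $\partial_e \one_{\Omega'} = 0$ for a basis of vectors $e$, which is absurd.
So $A \Omega = \Omega'$, and $\Omega'$ is invariant under translations in the range $W$ of
$\sigma - I$.
In particular $W \neq \Ri^d$.

Suppose that $k = \dim W \geq 1$.
Choose a unit vector $e \in W$ with $\sigma e = \lambda e$ and $\lambda \neq 1$.
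Write $y = (v,z) \in W \times W^\perp$.
After a translation $|z|$ is bounded away from zero on $\Omega'$.
Let $\kappa_\lambda$ be the positive, exponentially decaying fundamental solution of
$\lambda - \Delta$ on $W^\perp$.
Set
\[
u = \cos(e \cdot v) \, \kappa_1(z)
\quad \mbox{and} \quad
h = \cos(e \cdot v) \, \kappa_\lambda(z) .
\]
On $\Omega'$ one has $\Delta u = 0$, $\sigma : D^2 h = 0$ and $\sigma : D^2 u = (1-\lambda) u$.
Cut both functions off near $z = 0$, multiply them by $\chi(|y|/R)$ and call the results
$\tilde u$ and $\tilde h$.
Then (\ref{ebilinear}), applied to $\tilde h \circ A$ and $\tilde u$, reads
\[
\Big| \int_{\Omega'} \tilde h \, \sigma : D^2 \tilde u \Big|
\leq C \, \|\sigma : D^2 \tilde h\|_{L_1(\Omega')} + C \, \|\Delta \tilde u\|_{L_1(\Omega')} .
\]
For large $R$ the left hand side is at least $c R^k$ and the right hand side is at most
$C R^{k-1}$.
This contradiction shows that $\sigma = I$.
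Taking determinants gives $|\det A|^{2-d} = 1$.
So $A$ is orthogonal.
\end{proof}

\begin{lemma} \label{lcontract}
In every model $\|DF\| \leq 1$.
Moreover, some sequence of its rescalings converges to a rigid model.
\end{lemma}
\begin{proof}
Let $v$ be a unit vector, $\varepsilon > 0$ and $\phi(A) = |Av|^2 + \varepsilon \, |A|^2$.
Choose $x_n \in \Omega$ with $\phi(DF(x_n)) \to \sup_\Omega \phi(DF)$.
Rescale at a point of $\Gamma$ nearest to $x_n$, with $r_n = \delta(x_n)$, and pass to a limit
model.
There the function $\phi(DF_\infty)$ has an interior maximum, with value $\sup_\Omega \phi(DF)$.
Since $\Delta \phi(DF_\infty) \geq 2 \varepsilon \, |D^2 F_\infty|^2$, the strong maximum principle
shows that $F_\infty$ is affine.
By Lemma~\ref{laffine} the limit is rigid.
Hence $\sup_\Omega \phi(DF) = 1 + \varepsilon d$.
Let $\varepsilon \downarrow 0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{trigid}}]
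Suppose that $(\Omega,\Omega',F)$ is a model with constant $L$ which is not rigid.
Define
\[
S = DF \, (DF)^T - |\det DF| \, I , \qquad s = \tr S , \qquad t = \tfrac1d \, |DF|^2 .
\]
The singular values of $DF$ lie in $[0,1]$ by Lemma~\ref{lcontract}.
So $0 \leq t \leq 1$ and $|S| \leq C \min(t,1-t)$.
Also $|\det DF| \leq t^{d/2} \leq t^{3/2}$.
Therefore
\begin{equation}
s \geq \tfrac{d}{2} \, t \, (1-t)
\quad \mbox{and} \quad
|S| \leq C \, s .
\label{etrace}
\end{equation}
In particular, a model with $s = 0$ is rigid.
Indeed, then $t$ is constant, so $DF$ is constant and Lemma~\ref{laffine} applies.
Set $m(\xi,r) = \int_{\Omega \cap B(\xi,r)} s$.

\step{1}{\it A lower bound.}
The function $1-t$ is superharmonic, non-negative and not identically zero.
So it is strictly positive.
A non-negative superharmonic function $w$ on $B(x,4r)$ satisfies
$\inf_{B(x,r)} w \leq C \inf_{B(x,2r)} w$.
Apply this along the curves in~(I).
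One obtains a $q > 0$, depending only on $L$ and $d$, and for each $\xi \in \Gamma$ a
$c_\xi > 0$ such that $1 - t \geq c_\xi \, \delta^q$ on $\Omega \cap B(\xi,1)$.
Next, $\int_{\Omega \cap B(\xi,r)} t \, \delta^q \geq c \, r^{d+q}$ for all $\xi$ and $r$, since
otherwise Lemma~\ref{lcompact} would produce a model with constant $F$.
Set $Q = d+q+1$.
Then (\ref{etrace}) gives
\begin{equation}
\lim_{r \downarrow 0} r^{-Q} \, m(\xi,r) = \infty
\label{elower}
\end{equation}
for all $\xi \in \Gamma$.

\step{2}{\it Choice of scales.}
By Lemma~\ref{lcontract} there are $(\xi_n,\rho_n)$ for which the rescalings converge to a
rigid model.
Set $\phi_n(r) = \rho_n^{Q-d} \, r^{-Q} \, m(\xi_n,r)$ and $\eta_n = \sup_{r \geq \rho_n} \phi_n(r)$.
Then $\eta_n > 0$.
Since $m(\xi_n,r) \leq C r^d$, the convergence implies that $\eta_n \to 0$.
By (\ref{elower}) there is a largest $r_n$ with $\phi_n(r_n) = 2 \eta_n$, and $r_n < \rho_n$.
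Let $(\Omega_n,\Omega_n',F_n)$ be the rescaling at $(\xi_n,r_n)$.
Then $\varepsilon_n = 2 \eta_n (r_n/\rho_n)^{Q-d} \to 0$,
\begin{equation}
\int_{\Omega_n \cap B_1} s_n = \varepsilon_n
\quad \mbox{and} \quad
\int_{\Omega_n \cap B_R} s_n \leq \varepsilon_n \, R^Q
\label{egrowth}
\end{equation}
for all $R \geq 1$.
Set $R_n = \varepsilon_n^{-1/(2Q)}$ and $U_n = \Omega_n \cap B_{R_n}$.

Let $\lambda_n \in [1,R_n]$.
By (\ref{egrowth}) every limit of the further rescalings at $(0,\lambda_n)$ has $s = 0$ and is
therefore rigid.
This has three consequences.
First, for large $n$,
\begin{equation}
|F_n(x)| \geq \tfrac12 \, |x|
\label{eproper}
\end{equation}
for all $x \in \overline{\Omega_n}$ with $1 \leq |x| \leq R_n$.

Secondly, with $\theta = (8L)^{-1}$ and for large $n$,
\begin{equation}
\Omega_n' \cap B_{\theta R_n} \subset F_n(U_n) .
\label{ecover}
\end{equation}
Indeed, $F_n$ maps $\partial U_n$ into $\Gamma_n' \cup (\Ri^d \setminus B_{R_n/2})$.
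By (I) any two points of $\Omega_n' \cap B_{\theta R_n}$ are joined in $\Omega_n' \cap B_{R_n/2}$.
So the Brouwer degree $\deg(F_n,U_n,\cdot)$ is constant on $\Omega_n' \cap B_{\theta R_n}$.
At the centre of an interior ball given by (II) it equals $\pm 1$,
by rigidity at the scale $\lambda_n = R_n$.

Thirdly, after passing to a subsequence and applying an orthogonal map in the target,
$F_n$ converges to the identity and both $\Omega_n$ and $\Omega_n'$ converge to one
domain $\Omega_\infty$.
Choose an open ball $B_*$ with closure in $B_1 \setminus \overline{\Omega_\infty}$.
By (\ref{eproper}) the sets $\Omega_n$, $\Omega_n'$ and $F_n(U_n)$ avoid $B_*$ for large $n$.

Let $\mu_n$ be the image under $F_n$ of the measure $\varepsilon_n^{-1} \, \one_{U_n} S_n \, dx$.
By (\ref{etrace}), (\ref{egrowth}) and (\ref{eproper}) one has $|\mu_n|(B_R) \leq C R^Q$ for all
$R \geq 1$.
A subsequence converges vaguely to a measure $\mu$ which vanishes on $B_*$.
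Since $\tr \mu_n \geq 0$, no cancellation occurs in the trace:
\begin{equation}
\tr \mu \geq 0
\quad \mbox{and} \quad
(\tr \mu)(\overline{B_2}) \geq 1 .
\label{emass}
\end{equation}

\step{3}{\it The measure $\mu$ satisfies {\rm (\ref{elinear})}.}
Let $p \in B_*$ and $|\alpha|,|\beta| \geq k > 2Q$.
Let $h_n$ and $u_n$ be the truncations of $\partial^\alpha E(\cdot - p)$ and
$\partial^\beta E(\cdot - p)$ at radius $\frac12 \theta R_n$.
Then (\ref{echain}), (\ref{ebilinear}) and (\ref{etrunc}) give
\begin{align*}
\int_{U_n} h_n \, S_n : (D^2 u_n)(F_n)
& = \int_{\Omega_n} h_n \, \Delta(u_n \circ F_n) - \int_{U_n} h_n \, |\det DF_n| \, (\Delta u_n)(F_n) \\
& = O(R_n^{-k}) = o(\varepsilon_n) .
\end{align*}
Divide by $\varepsilon_n$.
The tails of the integral on the left are uniformly small by (\ref{egrowth}), and
$F_n \to {\rm id}$ locally uniformly.
In the limit one obtains (\ref{elinear}).

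\step{4}{\it The contradiction.}
Let $m > Q$ be large and even, and let $Y^{(n)}$ be the truncation of $Y_m$ at radius
$\frac12 \theta R_n$.
Since $m > d$ and $\chi$ is decreasing, $\divv Y^{(n)} \leq 0$ outside $B_*$.
Use (\ref{eflux}) with $\psi'$ the $i$-th component of $Y^{(n)}$ and with
$\psi = \psi' \circ F_n$ on $\overline{U_n}$ and $\psi = 0$ on the rest of $\overline{\Omega_n}$.
This pair is admissible by (\ref{eproper}) and because $|F_n(x)| \geq |x|/L$ on $\Gamma_n$.
Summation over $i$ gives
\[
\int_{U_n} DF_n (DF_n)^T : (DY^{(n)})(F_n)
= \int_{\Omega_n'} \divv Y^{(n)}
\geq \int_{U_n} (\divv Y^{(n)})(F_n) \, |\det DF_n| ,
\]
where the inequality follows from the area formula, (\ref{ecover}) and the sign of the divergence.
So $\int DY^{(n)} : d\mu_n \geq 0$, and in the limit $\int DY_m : d\mu \geq 0$.
By Proposition~\ref{plinear}(a) and (\ref{emass}) this integral is strictly negative.
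\end{proof}

\section{Boundary determination} \label{S6}

We return to the setting of Section~\ref{S3}.
On $\Omega$ near $0$ define
\[
\hat g = F^* g' \quad \mbox{and} \quad M = \hat g - g .
\]

\begin{lemma} \label{lasymp}
The map $F$ is a bi-Lipschitz map between relatively open neighbourhoods of $0$ in
$\overline \Omega$ and in $\overline{\Omega'}$, under which $\Omega$ corresponds to $\Omega'$.
For all $j \geq 0$ one has $\delta(x)^j \, |\nabla^j M(x)| \to 0$ as $x$ tends to a point of
$\Gamma$ near $0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lcompact} and Theorem~\ref{trigid} every blow-up has a subsequence with a
rigid limit, and the convergence is smooth in the interior.
We apply this three times.
Let $x_n \in \Omega$ tend to a boundary point.
Rescaling at a nearest boundary point with $r_n = \delta(x_n)$ gives the statement about $M$,
and also $F(x_n) \in \Omega'$ for large $n$.
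Let $x_n \neq z_n$ in $\overline \Omega$ tend to $0$.
The choice $r_n = \max(|x_n - z_n|, \delta(x_n))$ gives $|F(x_n) - F(z_n)| / |x_n - z_n| \to 1$.
Finally let $y_n \in \Omega'$ tend to $0$ and let $f(\xi_n)$ be a nearest point of $\Gamma'$.
Rescale at $\xi_n$ with $r_n = |y_n - f(\xi_n)|$.
By the inverse function theorem $y_n$ has for large $n$ a preimage in $\Omega \cap B(\xi_n,2r_n)$.
\end{proof}

Fix $\rho \in (0,\frac12)$ such that Lemma~\ref{lasymp} applies on $\overline \Omega \cap B_{3\rho}$.
There $\hat g$ is uniformly elliptic and $F$ is an isometry from $\hat g$ to $g'$.
As in \cite{CH} we use the transformation rule
\begin{equation}
\partial_a \partial_b F^i
= \sum_c \hat\Gamma^c_{ab} \, \partial_c F^i
   - \sum_{j,l} \Gamma'^{\,i}_{jl}(F) \, \partial_a F^j \, \partial_b F^l
\label{echristoffel}
\end{equation}
for the Christoffel symbols of $\hat g$ and $g'$.

\begin{prop} \label{pflat}
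Let $k \geq 1$ and set $m = \sum_{j=0}^k \delta^j \, |\nabla^j M|$.
Then there is a $C > 0$ such that $m \leq C \, \delta^k$ on $\Omega \cap B_\rho$.
\end{prop}
\begin{proof}
Suppose that there is no such $C$.

\step{1}{\it Choice of points.}
By Lemma~\ref{lasymp} the function $m$ extends continuously by zero to $\Gamma$.
Let $\eta(x) = (2\rho - |x|)^{4k}$ and let $x_n$ be a point where
$\eta \, m \, (\delta + \frac1n)^{-k}$ attains its maximum on
$\overline \Omega \cap \overline{B_{2\rho}}$.
These maxima tend to infinity.
Hence $r_n = \delta(x_n) \to 0$ and $\varepsilon_n = m(x_n) \to 0$.
For large $n$ one has $\eta(x_n) \, \varepsilon_n \geq r_n^k$, so
\begin{equation}
\varepsilon_n \geq r_n^k
\label{epoly}
\end{equation}
and $2\rho - |x_n| \geq r_n^{1/4}$.
Therefore $\eta \geq \frac12 \eta(x_n)$ on $B(x_n,2 r_n^{1/2})$ for large $n$.
On the intersection of this ball with $\Omega$ maximality gives
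\begin{equation}
m \leq 2 \varepsilon_n \, (1 + \delta / r_n)^k .
\label{etail}
\end{equation}
Rescale at $(\xi_n,r_n)$, where $\xi_n \in \Gamma$ is nearest to $x_n$.
After passing to a subsequence and making linear changes of coordinates, $F_n \to {\rm id}$,
both domains converge to $\Omega_\infty$ and $r_n^{-1}(x_n - \xi_n) \to x_\infty \in \Omega_\infty$.
Write $M_n = M(\xi_n + r_n \, \cdot)$.

\step{2}{\it A subsequence of $\varepsilon_n^{-1} M_n$ converges in $C^k$ near $x_\infty$.}
We work before rescaling.
Say that $w$ is of class $l$ on a ball if $|\nabla^j w| \leq C (1 + \varepsilon_n r_n^{-j})$ there
for all $j \leq l$, with $C$ independent of $n$.
Since $\varepsilon_n, r_n \leq 1$, this property is preserved by products and by composition with
smooth functions.
By (\ref{etail}) the metric $\hat g$ is of class $k$ on $B(x_n,\frac12 r_n)$.
Differentiate (\ref{echristoffel}) $j-1$ times.
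This expresses $\nabla^j DF$ as a sum of products of bounded factors, derivatives of $\hat g$,
and derivatives of $DF$ of order less than $j$.
In each product the total order is at most $j$.
By induction $DF$ is of class $k$ on the same ball.

Next differentiate $\sum g^{ab} \partial_a \partial_b F = 0$ exactly $k+1$ times.
The interior gradient estimate for the resulting system and (\ref{epoly}) give
\[
|\nabla^{k+2} F|
\leq C \, r_n^{-1} (1 + \varepsilon_n r_n^{-k})
\leq C \, \varepsilon_n \, r_n^{-k-1}
\]
on $B(x_n,\frac14 r_n)$.
So $DF$, and hence $M$, is of class $k+1$ on this ball.
Again by (\ref{epoly}) it follows that $r_n^{k+1} |\nabla^{k+1} M| \leq C \varepsilon_n$.
Together with (\ref{etail}) this shows that $\varepsilon_n^{-1} M_n$ is bounded in $C^{k+1}$ near
$x_\infty$, and the claim follows.
The limit $M_\infty$ is non-zero, because $m(x_n) = \varepsilon_n$.

\step{3}{\it Linearisation.}
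Define
\[
S = \one_\Omega \, \big( (\det g)^{1/2} g^{-1} - (\det \hat g)^{1/2} \hat g^{-1} \big)
\]
and $S_n = S(\xi_n + r_n \, \cdot)$.
By (\ref{etail}) one has $|S_n(x)| \leq C \varepsilon_n (1 + |x|)^k$ on $B_{2R_n}$, where
$R_n = c \, r_n^{-1/2}$.
So a subsequence of $\varepsilon_n^{-1} S_n$ converges locally weakly$^*$ to a function $S_\infty$ of
polynomial growth.
It vanishes on any ball $B_*$ with closure outside $\overline{\Omega_\infty}$.
Near $x_\infty$ it equals $M_\infty - \frac12 (\tr M_\infty) I$.
Since $d \neq 2$, it follows that $S_\infty \neq 0$.

Change variables on the right hand side of (\ref{eflux}), with $\psi' = \psi \circ F^{-1}$.
One obtains $\int S \nabla F^i \cdot \nabla \psi = 0$ for all $\psi \in C_c^\infty(B_{3\rho})$.
Since $\one_{\Omega_n}(DF_n - I) \to 0$ boundedly almost everywhere, this implies that
$\divv S_\infty = 0$ on $\Ri^d$.

Let $G$ be the Green function of $\Delta_g$ on a coordinate ball which contains
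$\overline{B_{3\rho}}$.
It satisfies the classical interior bounds
$|\partial_x^\gamma \partial_p^\alpha G(x,p)| \leq C \, |x-p|^{2-d-|\gamma|-|\alpha|}$.
The rescaled kernels $G_n(x,p) = r_n^{d-2} \, G(\xi_n + r_n x, \xi_n + r_n p)$ satisfy the same bounds.
Off the diagonal they converge smoothly to a non-zero multiple of $E(x-p)$.
Define $G_n'$ in the same way for $g'$.
Let $p \in B_*$ and $|\alpha|,|\beta| \geq 2k+1$.
Let $h_n$ and $u_n$ be the truncations at radius $R_n$ of $\partial_p^\alpha G_n(\cdot,p)$ and
$\partial_p^\beta G_n'(\cdot,p)$.
By (\ref{echain}), applied to $g_n$ and to $\hat g_n$,
\[
\sum_{i,j} (\partial_i \partial_j u_n)(F_n) \, S_n \nabla F_n^i \cdot \nabla F_n^j
= (\det g_n)^{1/2} \Delta_{g_n}(u_n \circ F_n) - (\det \hat g_n)^{1/2} (\Delta_{g_n'} u_n)(F_n) .
\]
Multiply by $h_n$ and integrate over $\Omega_n$.
By (\ref{ebilinear}), (\ref{etrunc}) and (\ref{epoly}) the right hand side contributes
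$O(R_n^{-2k-1}) = o(\varepsilon_n)$.
Divide by $\varepsilon_n$ and let $n \to \infty$.
The tails on the left are uniformly small by (\ref{edecay}), since the $F_n$ are
uniformly bi-Lipschitz.
So $\mu = S_\infty \, dx$ satisfies (\ref{elinear}).
Now Proposition~\ref{plinear}(b) gives $S_\infty = 0$, which is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tboundary}}]
The radius $\rho$ does not depend on $k$.
So by Proposition~\ref{pflat} every derivative of $M$ is $O(\delta^k)$ on $\Omega \cap B_\rho$ for
all $k$.
By (\ref{echristoffel}) and induction all derivatives of $F$ are bounded there.
By (I) any two points of $\Omega$ near $0$ are joined in $\Omega \cap B_\rho$ by a curve whose
length is comparable with their distance.
Hence by Whitney's theorem \cite{Whi} the map $F$ has a $C^\infty$-extension $\Phi$ to a
neighbourhood of $0$.
Then $\Phi^* g' - g$ vanishes to infinite order on $\Gamma$.
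In particular $\Phi$ is a diffeomorphism near $0$.
By Lemma~\ref{lasymp} and injectivity $\Phi(\Omega \cap U) = \Omega' \cap \Phi(U)$ for every
small neighbourhood $U$ of $0$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cgauge}}]
Apply Theorem~\ref{tboundary} with $f = {\rm id}$.
If a smooth function vanishes on $\Gamma \cap U$, then so does its gradient, by the implicit
function theorem and the assumption on $\Sigma$.
By induction $\Phi - {\rm id}$ vanishes to infinite order on $\Gamma \cap U$.
Hence so do $g' - g$ and $C' - C$.
\end{proof}

\section{Global uniqueness} \label{S7}

In this section we continue the map $\Phi$ into the interior.
As in \cite{LTU}, \cite{LLS} and \cite{OAI1}, points are identified by the values that
harmonic functions take at them.
We start with analytic metrics.
Since $\Gamma$ need not be locally connected, the first step requires an argument.

\begin{lemma} \label{lanalytic}
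If $g$ and $g'$ are real analytic, then $\Phi$ in Theorem~\ref{tboundary} can be chosen to be
an isometry.
\end{lemma}
\begin{proof}
Let $\Phi$ be the extension of $F$ constructed above and let $B$ be a small coordinate ball
with centre $0$.
For all $x \in B$ define on $2B$ the analytic map
\[
J_x = \exp'_{\Phi(x)} \circ D\Phi(x) \circ \exp_x^{-1} .
\]
Let $\xi \in \Gamma \cap B$.
The metrics $g$ and $\Phi^* g'$ have the same Taylor series at $\xi$, and therefore so do
$J_\xi$ and $\Phi$.
By analyticity $J_\xi$ is an isometry.
The derivative of $x \mapsto J_x(z)$ at $\xi$ depends only on the $2$-jet of $\Phi$ at $\xi$.
If $\Phi$ is replaced by $J_\xi$, then this function is constant.
So its derivative vanishes on $\Gamma \cap B$.
By Sard's theorem $J_\xi$ is constant on each connected subset of $\Gamma \cap B$.

Let $K$ be the component of $\overline \Omega \cap B$ which contains $0$.
By (I) it coincides with $\overline \Omega$ near $0$, and $K \neq B$ by (II).
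Let $W$ be a component of $B \setminus K$.
Then $\overline W \cap B$ and $B \setminus W$ are connected and closed in $B$, and they cover $B$.
A ball is unicoherent, so their intersection $\partial W \cap B$ is connected.
It is a non-empty subset of $\Gamma$.
Let $J_W$ be the common value of the $J_\xi$ on it.
Define $\widetilde \Phi = \Phi$ on $K$ and $\widetilde \Phi = J_W$ on each $W$.
All derivatives of $J_W - \Phi$ are $O(\dist(\cdot,K)^k)$ on $W$ for all $k$, uniformly in $W$.
So $\widetilde \Phi$ is smooth on $B$.
Its components in the coordinates $y$ are harmonic on $K \cap \Omega$ and on each $W$,
and by continuity on $B$.
Hence $\widetilde \Phi$ is analytic.
It is an isometry on an open set, and therefore on $B$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tanalytic}}]
For all $\varphi \in C_c(\Sigma')$ with finite energy consider the pair
$u = P(\varphi \circ f)$ and $u' = P' \varphi$.
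Call $x \in \Omega$ and $x' \in \overline{\Omega'}$ {\bf partners} if $u(x) = u'(x')$ for all pairs.
Then $x' \in \Omega'$, as one sees by choosing for $x' \in \Gamma'$ a non-zero $\varphi \geq 0$ with
$\varphi(x') = 0$.
By Lemma~\ref{lcoord} every point has at most one partner.

Let $\Phi \colon U \to U'$ be as in Lemma~\ref{lanalytic}, with $U$ connected.
The function $u - u' \circ \Phi$ on $\Omega \cap U$ vanishes on $\Gamma$.
By (\ref{eform}) its extension by zero is weakly harmonic on $U$.
By (II) and unique continuation it vanishes.
So the open set $W$ of all points of $\Omega$ near which there is a local isometry that maps points to
their partners is not empty.
These local isometries combine to an injective map $J \colon W \to \Omega'$.

Let $x_0 \in \Omega \cap \overline W$.
By compactness and uniqueness $J(x)$ converges to a partner $x_0'$ of $x_0$ as $x \to x_0$.
Choose $d$ pairs such that $u^1,\ldots,u^d$ are coordinates near $x_0$.
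On $W$ one has
$\langle \nabla u'^i, \nabla u'^j \rangle_{g'} \circ J = \langle \nabla u^i, \nabla u^j \rangle_g$.
Taking the limit shows that $u'^1,\ldots,u'^d$ are coordinates near $x_0'$.
In these two harmonic coordinate systems $J$ is the identity on $W$ near $x_0$.
The metrics are analytic in these coordinates, so they agree near $x_0$.
By unique continuation all pairs agree near $x_0$.
So $x_0 \in W$.

Hence $W = \Omega$, and by symmetry $J$ is surjective.
By (I) both $J$ and $J^{-1}$ are Lipschitz, so $J$ extends to a homeomorphism of the closures.
If $\xi \in \Sigma$, then $\varphi(f(\xi)) = \varphi(J(\xi))$ for all $\varphi$ as above.
So $J = f$ on $\Sigma$.
\end{proof}

For smooth metrics analytic continuation is replaced by the local metric extension theorem
of \cite{OAI1} Section~3, which reads as follows.

\begin{thm}[\cite{OAI1}] \label{textension}
Let $(N_1,g_1)$ and $(N_2,g_2)$ be smooth compact connected Riemannian manifolds of dimension
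$d \geq 3$ with non-empty smooth boundary and Dirichlet Green functions $G_1$ and $G_2$.
Identify two interior harmonic coordinate neighbourhoods with one neighbourhood
$U \subset \Ri^d$ of $0$.
Let $W \subset U$ be an open set which contains, near $0$, one side of a smooth hypersurface
through $0$.
Suppose that $g_1 = g_2$ on $W$ and $G_1 = G_2$ on $W \times W$ off the diagonal.
Suppose also that there are finitely many pairs of functions $u_1^a,u_2^a$ on $U$,
with $u_j^a$ harmonic for $g_j$, such that $u_1^a = u_2^a$ on $W$ and the matrices
$D^2 u_1^a(0)$ span the space of all symmetric $H$ with $g_1(0)^{-1} : H = 0$.
Then $g_1 = g_2$ near $0$.
\end{thm}

\begin{proof}[{\bf Proof of Theorem~\ref{tsmooth}}]
\step{1}{\it One map near $\Gamma$.}
Let $\Phi_1$ and $\Phi_2$ be two maps as in Theorem~\ref{tboundary}, both defined near
$\xi \in \Gamma$.
Then $A = D(\Phi_2^{-1} \circ \Phi_1)(\xi)$ is orthogonal.
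Let $\Omega_\infty$ be a limit of rescalings of $\Omega$ at $\xi$.
Then $A$ preserves $\Omega_\infty$ and fixes $\partial \Omega_\infty$ pointwise.
If $A \neq I$, then $\partial \Omega_\infty$ lies in a hyperplane.
Then $\Omega_\infty$ is a half space and $A$ is the reflection in its boundary, which is impossible.
So $A = I$.
By (\ref{echristoffel}) the maps $\Phi_1$ and $\Phi_2$ have the same Taylor series at $\xi$.

Embed $X'$ in a Euclidean space, average finitely many of the local maps $\Phi_j$ with a
partition of unity and project back to $X'$.
The resulting map $\Phi$ has the same Taylor series on $\Gamma$ as the $\Phi_j$.
It is injective on the compact set $\Gamma$, so it is a diffeomorphism between neighbourhoods of
$\Gamma$ and $\Gamma'$.
Moreover, $\dist(\Phi,\Phi_j) = O(\delta^2)$ and $\dist(\Phi_j,\Gamma') \asymp \delta$.
So near $\Gamma$ it maps $\Omega$ to $\Omega'$ and the exterior to the exterior.

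\step{2}{\it A common collar.}
Choose a connected open $D \supset \overline \Omega$ with non-empty smooth boundary such that
$\overline D \setminus \Omega$ lies in this neighbourhood.
Let $D' = \Omega' \cup \Phi(D \setminus \Omega)$.
On $\overline{D'} \setminus \Omega'$ replace $g'$ by $\Phi_* g$.
The new metric is smooth, since the difference vanishes to infinite order on $\Gamma'$.

Fix a ball $O$ with $\overline O \subset D \setminus \overline \Omega$.
Let $\psi \in C_c^\infty(O)$ and $u = G_D \psi$.
Define $u' = u \circ \Phi^{-1}$ on $\overline{D'} \setminus \Omega'$ and $u' = P'(u \circ f^{-1})$
on $\Omega'$.
Then $u'$ differs from a smooth function by an element of $W^{1,2}_0(\Omega')$, so
$u' \in W^{1,2}_0(D')$.
Let $w' \in C_c^\infty(D')$ and choose $w \in C_c^\infty(D)$ with $w = w' \circ \Phi$ on
$D \setminus \Omega$.
By (\ref{eform}) and the hypothesis on $f$,
\[
\int_{D'} \langle \nabla u', \nabla w' \rangle
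= \int_{D \setminus \Omega} \langle \nabla u, \nabla w \rangle + \ce(u|_\Gamma,w|_\Gamma)
= \int_D \langle \nabla u, \nabla w \rangle
= \int_O \psi \, w .
\]
Therefore $u' = G_{D'}(\psi \circ \Phi^{-1})$.

\step{3}{\it Continuation.}
Define partners $x \in D$ and $x' \in \overline{D'}$ by means of the pairs $(u,u')$ of Step~2.
By positivity and Lemma~\ref{lrunge} partners lie in $D'$ and are unique.
The partner of $x \in D \setminus \Omega$ is $\Phi(x)$.
Consider the set of all points near which there is a local isometry that maps points to their partners.
Let $W$ be its component which contains $\overline O$, and let $J \colon W \to D'$ be the
resulting injective isometry.
The Green functions satisfy $G_D(x,z) = G_{D'}(Jx,Jz)$ for all $x \in W$ and
$z \in O \setminus \{ x \}$.
By unique continuation this holds for all $z \in W \setminus \{ x \}$.

Suppose that $W \neq D$.
Then there is an $x_0 \in D \cap \partial W$ which lies on the boundary of a small ball
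contained in $W$.
As in the proof of Theorem~\ref{tanalytic} it has a partner $x_0'$, and
$x_0' \notin \Phi(\overline O)$ by uniqueness.
As there, $d$ pairs provide harmonic coordinates near $x_0$ and $x_0'$ in which $J$ is the identity.
By Lemma~\ref{lrunge} further pairs provide the Hessians needed in Theorem~\ref{textension}.
So the metrics agree near $x_0$.
By unique continuation so do all pairs.
Hence $x_0 \in W$, which is a contradiction.

So $W = D$ and by symmetry $J$ is bijective.
Finally $J = \Phi$ on $D \setminus \Omega$, which gives $J(\Omega) = \Omega'$ and $J = f$ on $\Gamma$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tsemigroup}}]
Let $-\cn$ and $-\cn'$ be the generators.
They are self-adjoint, their kernels consist of the constants, and on continuous functions their
quadratic forms are $\ce$ and $\ce'$.
The operator $V$ is bounded and $V \cn = \cn' V$.
After multiplying $V$ by a positive constant we may assume that $V \one = \one$.
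Then $V$ restricts to an isometric algebra isomorphism from $L_\infty(\Gamma)$ onto $L_\infty(\Gamma')$.
Also $V^* \one = \kappa \one$ for some $\kappa > 0$.
So $\int_{\Gamma'} (V \varphi)^2 = \kappa \int_\Gamma \varphi^2$ for all bounded $\varphi$.
Hence $\kappa^{-1/2} V$ is unitary and the forms satisfy $\ce'(V \varphi) = \kappa \, \ce(\varphi)$.

Let $\varphi = (G_D \psi)|_\Gamma$, where $D \supset \overline \Omega$ and
$\psi \in C_c^\infty(D \setminus \overline \Omega)$.
Then $\varphi \in \dom \cn$ and $\cn \varphi \in L_\infty(\Gamma)$.
Since $T'$ is contractive on $L_\infty$, one has
$\|T'_t V \varphi - V \varphi\|_\infty \leq t \, \|\cn \varphi\|_\infty$.
The function $T_t' V \varphi$ is continuous by \cite{EW} Theorem~5.5.
So $V \varphi \in C(\Gamma')$.
These $\varphi$ separate the points of $\Gamma$ by Lemma~\ref{lrunge}.
By the Stone--Weierstra\ss\ theorem and symmetry $V C(\Gamma) = C(\Gamma')$.
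Hence there is a homeomorphism $f \colon \Gamma \to \Gamma'$ with $V \varphi = \varphi \circ f^{-1}$
for all $\varphi \in C(\Gamma)$.
It preserves the energy for the conductivities $\kappa \, C$ and $C'$.
Now apply Theorem~\ref{tsmooth}.
\end{proof}

\appendix

\section{Runge approximation} \label{SA}

The first lemma is proved by a duality argument which goes back to Malgrange \cite{Mal};
see also \cite{LLS} and \cite{OAI1}.

\begin{proof}[{\bf Proof of Lemma~\ref{lrunge}}]
Let $\lambda$ be a distribution with finite support $Y \subset D$ such that $\lambda(G_D \psi) = 0$
for all $\psi \in C_c^\infty(O)$.
Define a distribution $w$ on $D$ by $w(\psi) = \lambda(G_D \psi)$.
Then $-\Delta_g w = \lambda$ and $w = 0$ on $O$.
The set $D \setminus Y$ is connected, so $\supp w \subset Y$ by unique continuation.
If $w$ has exact order $k$ at a point of $Y$, then $\lambda$ has exact order $k+2$ there.
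So $\lambda$ cannot be the difference of the evaluations at two distinct points.
If $Y = \{ x \}$ and $\lambda$ has order at most $2$, then $\lambda$ is a multiple of
$u \mapsto \Delta_g u(x)$.
Both statements follow.
\end{proof}

For the second lemma we enlarge $\Omega$ across a part of $\Sigma$ in such a way that the
complement remains thick.

\begin{proof}[{\bf Proof of Lemma~\ref{lcoord}}]
Let $\xi \in \Sigma$.
Choose a small $\rho > 0$ such that $\Gamma \cap \overline{B(\xi,\rho)} \subset \Sigma$ and
$Z_0 = \Gamma \setminus B(\xi,\rho)$ is not empty.
Define
\[
Z_{k+1} = \{ x \in X \setminus \Omega : \dist(x,Z_k) \leq 2^{-k-2} \rho \}
\]
and let $Z$ be the closure of $\bigcup_k Z_k$.
Then $\dist(\xi,Z) \geq \rho/2$.
Every $z \in Z$ lies within distance $2^{-k-1} \rho$ of a point $z_k \in Z_k$, and
$B(z_k,2^{-k-2} \rho) \setminus \Omega \subset Z$.
So by (II) the set $Z \cap B(z,r)$ contains a ball of radius $c \, r$ for all small $r$.

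Let $D$ be the component of $X \setminus Z$ which contains $\Omega$.
It contains $\xi$ and it is regular for the Dirichlet problem.
Choose a ball $O$ with $\overline O \subset D \setminus \overline \Omega$.
If $\psi \in C_c^\infty(O)$, then $G_D \psi$ is continuous on $\overline D$, it vanishes on $Z_0$
and it is harmonic on $D \setminus \overline O$.
Hence its restriction to $\overline \Omega$ equals $P \varphi$ for some $\varphi \in C_c(\Sigma)$
with finite energy.
Lemma~\ref{lrunge} now gives the statement for $\Omega$ and for the point $\xi$.
\end{proof}

\end{document}
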